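\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp covariate-assisted instrumental variable bounds for general outcomes: efficient estimation and minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instrumental variable (IV) confines the average treatment effect (ATE) to an interval, which baseline covariates can shorten. For a binary outcome, Levis et al.\ (2023) showed that the endpoints can be estimated efficiently under a margin condition. We remove the restriction to binary outcomes. For any bounded outcome, the sharp bound contains two nested non-smooth operations, each with its own margin exponent. We give (1) a doubly robust estimator of the sharp bound whose remainder has one higher-order term for each operation, and (2) the exact minimax rate, logarithms included, for continuous outcomes and known instrument probabilities, at every H\"older smoothness and every pair of margin exponents. With $d$ covariates, smoothness $s$ and exponents $\alpha,\beta$, the parametric rate is attainable if and only if $\alpha s\ge(d+1)/2$ and $\beta s\ge d/2$, apart from a degenerate range in which it is always attainable.
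\end{abstract}

\section{Introduction}

Instrumental variables are a standard tool for studying an exposure that shares unmeasured causes with the outcome. Without homogeneity restrictions they do not identify the ATE, but they do bound it. With binary instrument and exposure, the sharp bounds were found by Balke and Pearl (1997) for a binary outcome and by Kitagawa (2021) for any bounded outcome. Covariates can be needed to make the instrument valid, and can also narrow the bounds. The adjusted bounds, however, are non-smooth functionals of unknown regression functions.

Levis, Bonvini, Zeng, Keele and Kennedy (2023) solved the estimation problem for a binary outcome, where the conditional lower bound is a maximum of eight terms. Their main result (Theorem 2) expands a one-step estimator as a sample average, a product of nuisance errors, and a sup-norm error raised to the power $1+\alpha$, where $\alpha$ is a margin exponent. For other outcomes they dichotomize, which gives bounds that are valid but not sharp, and they leave the sharp case open. They also conjecture that estimators of their type are rate-optimal up to logarithms, modulo higher-order corrections.

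Later work covers other finite maxima and finite linear programs (Semenova, 2023; Ben-Michael, 2025), and allows ties and $L_2$ nuisance errors (Whitehouse et al., 2025). Semenova, Khandamiryan and Korobka (2026) obtain efficient influence functions in a general class of potential outcome models with finitely many outcome values. Ji, Lei and Spector (2023) show that dual bounds remain valid in experiments however poor the fitted models are, a principle that we use below. Continuous outcomes have been studied in latent index IV models (Tan, Blanchet and Syrgkanis, 2026) and through entropic regularization (Costa and Gunsilius, 2026). We know of no efficient estimator, and no minimax rate, for the sharp covariate-assisted bounds with a continuous outcome and no monotonicity assumption.

In this paper we provide both. We write the sharp bound as a positive part nested inside a second positive part, and find an exact formula for the loss from guessing the two signs incorrectly. This extends the theorem of Levis et al.\ to discrete, continuous and mixed outcomes. We then show that for continuous outcomes the inner operation is a $(d+1)$-dimensional problem and the outer one a $d$-dimensional problem, and we determine the exact cost of each. The tools for this step, polynomial approximation and moment matching, come from Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011), and Han, Jiao and Mukherjee (2020). Here they must work at several scales at once, and through two nested operations.

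Section~\ref{sec:back} sets out notation and assumptions, and Section~\ref{sec:id} describes the bounds. Section~\ref{sec:direct} treats estimation for an arbitrary bounded outcome. Section~\ref{sec:minimax} gives the minimax theory. All proofs are in the appendices.

\section{Background}\label{sec:back}

\subsection{Notation and Assumptions}
We observe $n$ iid copies of $O=(X,Z,A,Y)\sim\Pb$, with covariates $X\sim\mu$, a binary instrument $Z$, a binary exposure $A$, and an outcome rescaled to lie in $[0,1]$. Let $\lambda_z(X)=\Pb(Z=z\mid X)$, and let $A(z)$ and $Y(a)$ be potential exposures and outcomes. We write $\Pn$ for a sample average, $\|\cdot\|$ for the $L_2(\Pb)$ norm, $u_\pm=\max(\pm u,0)$, and $\bar a=1-a$.

\begin{assumption}[Consistency and exclusion]\label{a1}
$A=A(Z)$ and $Y=Y(A)$.
\end{assumption}
\begin{assumption}[Positivity]\label{a2}
$\epsilon\le\lambda_1(X)\le1-\epsilon$ for some $\epsilon>0$.
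\end{assumption}
\begin{assumption}[Unconfoundedness]\label{a3}
$Z$ is independent of $(A(0),A(1),Y(0),Y(1))$ given $X$.
\end{assumption}

\subsection{Estimands}
Our target is the sharp lower bound $\Lc$ on $\E\{Y(1)-Y(0)\}$. The upper bound follows by replacing $Y$ with $1-Y$ and changing sign.

The formulas are symmetric in terms of $W=AY+(1-A)(1-Y)$. Suppose that a finite measure $\nu$ on $[0,1]$ dominates the conditional laws of $W$. It may be counting measure, Lebesgue measure, or a mixture. Define
\[
\Pb(W\in dy,A=a\mid X=x,Z=z)=p_{a.z}(x,y)\,\nu(dy),
\]
\[
\Delta_a=p_{a.1}-p_{a.0},\qquad p_a^\vee=\max_zp_{a.z},\qquad p_a^\wedge=\min_zp_{a.z}.
\]
We often omit $x$. Integrals in $y$ are with respect to $\nu$, and integrals in $t$ are with respect to Lebesgue measure on $[0,1]$.

\section{Partial Identification for General Outcomes}\label{sec:id}

\subsection{Review: Kitagawa's Bounds}
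Let
\begin{equation}\label{eq:g}
\kappa_a=1-\int p_a^\vee-\int p_{\bar a}^\wedge=\frac12\int\big(|\Delta_{\bar a}|-|\Delta_a|\big),\qquad
g_a(x,t)=\kappa_a-\int_{[0,t]}p_a^\wedge,
\end{equation}
and
\begin{equation}\label{eq:gamma}
\gamma(x)=\sum_{a}\Big\{\int y\,p_a^\vee+\int(g_a)_+\,dt\Big\}-1 .
\end{equation}
The next result is Kitagawa's (2021) bound, applied within levels of $X$. We include a short proof because we need it in this form.

\begin{proposition}\label{prop:id}
Under Assumptions~\ref{a1}--\ref{a3}, almost surely $\int p_a^\vee\le1$ for both $a$, and $\E\{Y(1)-Y(0)\mid X\}\ge\gamma(X)$. Conversely, every observed law satisfying positivity and $\int p_a^\vee\le1$ arises from an IV model in which the last inequality is an equality. Hence $\Lc=\E\gamma(X)$.
\end{proposition}

There are two non-smooth operations in \eqref{eq:gamma}. The \emph{inner} one compares the two densities at each $(x,y)$. The \emph{outer} one takes the positive part of $g_a$, which itself depends on all the inner comparisons.

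\subsection{Motivating Illustration}
Dichotomizing can discard nearly all the information in an instrument. Let $A$ be a fair coin independent of $Z$. Given $(A,Z)$, let $Y$ be uniform on the intervals $[j/2k,(j+1)/2k)$ with $j\equiv Z\pmod2$. Then $p_a^\vee=1$ and $p_a^\wedge=0$, and both sharp bounds equal zero. But as $k\to\infty$, $\Pb(Y\le t,A=a\mid Z)\to t/2$ uniformly. The integrated Balke--Pearl bounds of Levis et al.\ (2023, Section 6) therefore tend to $[-1/2,1/2]$.

\subsection{A Family of Linear Bounds}
For functions $w=(w_0,w_1)$ of $y$, put $(Tw)_a(t)=\int w_{\bar a}-\int_{(t,1]}w_a$. Substituting $p_a^\vee=p_{a.0}+(\Delta_a)_+$ and $p_a^\wedge=p_{a.1}-(\Delta_a)_+$ in \eqref{eq:g} gives
\[
g=\ell+T(\Delta_+),\qquad \ell_a(t)=\int_{(t,1]}p_{a.1}-\int p_{a.0}.
\]
A \emph{rule} consists of functions $\sigma_a(x,y)$ and $\eta_a(x,t)$ with values in $[0,1]$. They are guesses for $\sigma_a^*=\one(\Delta_a>0)$ and $\eta_a^*=\one(g_a>0)$. Define
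\[
g^\sigma=\ell+T(\sigma\Delta),\qquad
\theta(x)=\sum_a\Big\{\int y\,(p_{a.0}+\sigma_a\Delta_a)+\int\eta_ag_a^\sigma\,dt\Big\}-1,
\]
and the weights
\[
c_a^\eta(x,y)=y-\int_0^y\eta_a\,dt+\int_0^1\eta_{\bar a}\,dt\ \in[0,2].
\]

\begin{lemma}\label{lem:dual}
For every rule,
\begin{equation}\label{eq:regret}
\gamma-\theta=\sum_a\int c_a^\eta\{(\Delta_a)_+-\sigma_a\Delta_a\}+\sum_a\int\{(g_a)_+-\eta_ag_a\}\,dt\ \ge0,
\end{equation}
with equality at $(\sigma^*,\eta^*)$. Moreover $\theta=m_0+m_1-1$, where $m_z(x)=\E\{f_z(x,A,W)\mid X=x,Z=z\}$ and
\[
f_0(x,a,y)=y-\int_0^1\eta_a\,dt-c_a^\eta\sigma_a,\qquad f_1(x,a,y)=\int_0^y\eta_a\,dt+c_a^\eta\sigma_a .
\]
\end{lemma}

Thus every rule gives a valid bound that is linear in the densities. We call $\Rc(\sigma,\eta)=\E\{\gamma(X)-\theta(X)\}$ its \emph{regret}.

\section{Bound Estimation Under Two Margin Conditions}\label{sec:direct}

\subsection{An infeasible estimator}
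For a fixed rule, the uncentered influence function of $\E\theta(X)$ is
\begin{equation}\label{eq:score}
\sum_z\Big[m_z(X)+\frac{\one(Z=z)}{\lambda_z(X)}\{f_z(X,A,W)-m_z(X)\}\Big]-1 .
\end{equation}
Let $\varphi$ denote \eqref{eq:score} at $(\sigma^*,\eta^*)$. Then $\Pn\varphi$ is unbiased for $\Lc$, and we would like to match it without knowing the signs.

\subsection{Estimation \& Inference}
On a separate independent sample we proceed in three steps.
\begin{enumerate}
\item Estimate $\Delta_a$, and set $\wh\sigma_a=\one(\wh\Delta_a>0)$.
\item Estimate the linear quantity $g_a^{\wh\sigma}$, and set $\wh\eta_a=\one(\wh g_a>0)$.
\item Estimate $\lambda_1$ and the regressions $m_z$ that belong to $(\wh\sigma,\wh\eta)$, keeping $\wh\lambda_1\in[\epsilon,1-\epsilon]$ and $|\wh m_z|\le3$.
\end{enumerate}
Any learners may be used. Let $\wh\varphi$ be the resulting version of \eqref{eq:score}. The \emph{direct estimator} is $\wh\Lc=\Pn\wh\varphi$.

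Write $\Pi_1=\mu\otimes\nu$ and $\Pi_2=\mu\otimes\mathrm{Leb}$. The following condition is of the type used by Audibert and Tsybakov (2007) and Luedtke and van der Laan (2016).

\begin{assumption}[Margin conditions]\label{a4}
There are $\alpha,\beta\ge0$ and $C_0$ such that, for both $a$ and all $u>0$,
\[
\Pi_1(0<|\Delta_a|\le u)\le C_0u^\alpha,\qquad \Pi_2(0<|g_a|\le u)\le C_0u^\beta .
\]
\end{assumption}

Exact ties are allowed. We say there are \emph{no ties} if $\Delta_a\ne0$ almost everywhere on $\{p_a^\vee>0\}$ and $g_a\ne0$ almost everywhere. The first condition holds with $\alpha=1$ if $\Delta_a$ has a bounded density near zero. The second holds automatically with $\beta=1$ for a continuous outcome whose densities are bounded below, since $g_a$ then has slope at most $-c<0$ in $t$.

For an error function $e$ on a space with measure $\Pi_1$ or $\Pi_2$, let
\[
\omega_\alpha(e)=\inf_{\varepsilon>0}\Big\{\varepsilon^{1+\alpha}+\int|e|\one(|e|>\varepsilon)\,d\Pi\Big\}
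\le\min\Big\{\|e\|_\infty^{1+\alpha},\ 2\|e\|_{L_2(\Pi)}^{2(1+\alpha)/(2+\alpha)}\Big\}.
\]

\begin{theorem}\label{thm:direct}
Suppose Assumptions~\ref{a1}--\ref{a3} hold.
\begin{enumerate}
\item[(i)] We have
\[
\wh\Lc-\Lc=(\Pn-\Pb)\wh\varphi+B-\Rc(\wh\sigma,\wh\eta),\qquad
|B|\le\epsilon^{-1}\|\wh\lambda_1-\lambda_1\|\sum_z\|\wh m_z-m_z\|.
\]
\item[(ii)] Under Assumption~\ref{a4}, for a constant $C$ depending only on $C_0$ and $\beta$,
\[
0\le\Rc(\wh\sigma,\wh\eta)\le C\sum_a\big\{\omega_\alpha(\wh\Delta_a-\Delta_a)+\omega_\beta(\wh g_a-g_a^{\wh\sigma})\big\}.
\]
\item[(iii)] If there are no ties, $\varphi-\Lc$ is the nonparametric efficient influence function of $\Lc$. If in addition $\wh\Delta_a-\Delta_a$ and $\wh g_a-g_a^{\wh\sigma}$ are $o_\Pb(1)$ in $L_1$, and $\wh\lambda_1-\lambda_1$ and $\wh m_z-m_z$ are $o_\Pb(1)$ in $L_2$, then $(\Pn-\Pb)(\wh\varphi-\varphi)=o_\Pb(n^{-1/2})$.
\end{enumerate}
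\end{theorem}

Together the three parts give
\begin{align*}
\wh\Lc-\Lc={}&(\Pn-\Pb)\varphi+o_\Pb(n^{-1/2})\\
&+O_\Pb\Big(\|\wh\lambda_1-\lambda_1\|\max_z\|\wh m_z-m_z\|+\max_a\|\wh\Delta_a-\Delta_a\|_\infty^{1+\alpha}+\max_a\|\wh g_a-g_a^{\wh\sigma}\|_\infty^{1+\beta}\Big).
\end{align*}
This is the expansion of Levis et al.\ (2023), now for the sharp bound with any bounded outcome. When the second line is $o_\Pb(n^{-1/2})$, Wald intervals are valid, and cross-fitting recovers full efficiency. With known $\lambda_1$ we have $B=0$, so $\wh\Lc$ is never biased upward.

\begin{remark}
Let $Y$ be binary, and compute all nuisance functions from one set of fitted cell probabilities. Suppose these are interior to the IV model and have a unique largest Balke--Pearl term. Then $\theta$ is an affine minorant of $\gamma$ that touches it at the fitted point, so it equals that term. In this case $\wh\Lc$ is the estimator of Levis et al., and either their margin condition or Assumption~\ref{a4} can be used to bound its regret.
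\end{remark}

\section{Minimax Rates for Continuous Outcomes}\label{sec:minimax}

\subsection{Efficiency Theory}
Now let $\nu$ be Lebesgue measure and $X\in[0,1]^d$ with $d\ge1$. The ball $H^s(L)$ consists of functions whose partial derivatives up to order $\lceil s\rceil-1$ are bounded by $L$, those of top order being H\"older with exponent $s-\lceil s\rceil+1$ and constant $L$. Let $\mathcal P$ be the set of laws satisfying Assumptions~\ref{a1}--\ref{a3} for which
\begin{itemize}
\item $\mu$ has a density with values in $[c_0,1/c_0]$;
\item each $p_{a.z}$ belongs to $H^s(L)$ on $[0,1]^{d+1}$;
\item $\Pi_1(|\Delta_a|\le u)\le C_0u^\alpha$ and $\Pi_2(|g_a|\le u)\le C_0u^\beta$ for all $u>0$.
\end{itemize}
An exponent of zero imposes no margin condition. We take $\beta\le1$, as otherwise the model is empty. Indeed, $g_a$ is Lipschitz in $t$, $g_0(x,0)=-g_1(x,0)$, and $g_a(x,1)=\int p_{\bar a}^\vee-1\le0$, so for every $x$ one of $g_0,g_1$ has a zero. Define
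\[
\tau_k=\big\{n(\log n)^{1+k/s}\big\}^{-s/(2s+k)},\qquad
\rho_n=\begin{cases}\tau_{d+1}^{1+\alpha}+\tau_d^{1+\beta},&\alpha\min(s,1)\le1,\\ 0,&\alpha\min(s,1)>1.\end{cases}
\]

\begin{theorem}\label{thm:minimax}
Fix $s>0$, $\alpha\ge0$, $\beta\in[0,1]$, $L\ge2$, $c_0\in(0,1]$, and a sufficiently large $C_0$. Let $\mathcal P_\lambda\subset\mathcal P$ be the submodel with any given instrument probability $\lambda_1$. Then, as $n\to\infty$,
\[
\inf_{\wt\Lc}\ \sup_{\Pb\in\mathcal P_\lambda}\E\big|\wt\Lc-\Lc(\Pb)\big|\ \asymp\ n^{-1/2}+\rho_n .
\]
The lower bound holds even if $\mu$ is known to be uniform.
\end{theorem}

When $\alpha\min(s,1)\le1$, the parametric rate is therefore attainable exactly when
\begin{equation}\label{eq:threshold}
\alpha s\ge(d+1)/2\quad\text{and}\quad\beta s\ge d/2 .
\end{equation}
Either term of $\rho_n$ can dominate. In the typical case $\alpha=\beta=1$, condition \eqref{eq:threshold} reads $s\ge(d+1)/2$. When $\alpha\min(s,1)>1$, the functions $\Delta_a$ cannot change sign, as Audibert and Tsybakov (2007) observed in classification. Both non-smooth operations then disappear.

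\subsection{Approximation of the Positive Part}
To attain $\rho_n$ we estimate the regret of the rule and add it back. The next lemma does this at one point. It combines a pilot estimate with estimates at $M$ successively finer scales, and improves the pilot's resolution from $\delta$ to $\delta/M$. Write $\Psi_{\tau,l}(u)=\tau(1+|u|/\tau)^{-l}$.

\begin{lemma}\label{lem:poly}
Fix $s>0$ and $k\ge1$. There is a constant $C_*$ such that, for all large $M$ and all $\delta>0$, there is a function $\mathsf C$ of a number $\wt u$ and an array $U=(U_j^{(i)})_{i,j\le M}$ with two properties. First, $|\mathsf C|\le C_*^M\delta\,\one(|\wt u|\le\delta)$. Second, suppose $|\wt u-u|\le\delta$, and the rows $U^{(i)}$ are iid with
\begin{equation}\label{eq:scales}
|\E U_j^{(i)}-u|\le\delta2^{-js},\qquad \E(U_j^{(i)}-u)^2\le\delta^22^{jk}.
\end{equation}
Then for every $l>0$, with $C_l$ depending only on $(l,s,k)$,
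\[
\big|\one(\wt u>0)u+\E\mathsf C(\wt u,U)-u_+\big|\le C_l\Psi_{\delta/M,l}(u).
\]
\end{lemma}

\subsection{Estimation \& Inference}\label{sec:construct}
Let $M=\lfloor c_1\log n\rfloor$. For $k\in\{d,d+1\}$, let $h_k$ be a power of two of order $(\log n/n)^{1/(2s+k)}$, and let $\delta_k=C_1h_k^s$. Here $c_1$ is small and $C_1$ is large, both depending on the model constants. Note that $\delta_k/M\asymp\tau_k$.

From a training sample of size $n$, draw five independent Poisson samples of mean size $n/6$. If there are too few observations, which has exponentially small probability, return the zero rule and no correction. A Poisson sample splits at random into $M$ independent Poisson folds. For a sample or fold of mean size $n'$, write $\Pb'f=\sum_if(O_i)/n'$.

\emph{Step 1.} For a dyadic cube $Q$ of side $h$, let $\mathsf b_Q$ be the vector of monomials of degree below $s$, rescaled to $Q$ and zero outside it. On sample 1, compute $\wh\Sigma_{Q,z}=\Pb'\{\one(Z=z)\mathsf b_Q(X)\mathsf b_Q(X)^\top\}$. For $x\in Q$, set
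\[
\mathsf K_{h,z}(x,O)=\one(Z=z)\,\mathsf b_Q(x)^\top\wh\Sigma_{Q,z}^{-1}\mathsf b_Q(X),
\]
using a generalized inverse if necessary. Let $\mathsf k_h(y,y')$ be the kernel of the $L_2$ projection onto piecewise polynomials of the same degree on dyadic intervals of length $h$.

\emph{Step 2.} Define
\[
\wh p_{a.z}^{\,h}(x,y)=\Pb'\{\mathsf K_{h,z}(x,O)\one(A=a)\mathsf k_h(y,W)\},\qquad \wh\Delta_a^h=\wh p_{a.1}^{\,h}-\wh p_{a.0}^{\,h}.
\]
Let $\wt p$ and $\wt\Delta$ be their values on sample 2 at $h=h_{d+1}$. Put $\wh\sigma_a=\one(\wt\Delta_a>0)$.

\emph{Step 3.} Apply Lemma~\ref{lem:poly} at each $(x,y)$, with $k=d+1$, $\delta=\delta_{d+1}$ and $\wt u=\wt\Delta_a$. Take $U_j^{(i)}$ to be $\wh\Delta_a^h$ at $h=2^{-j}h_{d+1}$ on fold $i$ of sample 3. Call the result $\wh I_a(x,y)$.

\emph{Step 4.} For fixed $(a,x,t)$, we have $g_a^{\wh\sigma}(x,t)=\sum_z\E\{q_z(A,W)\mid X=x,Z=z\}$, where $q_z$ is a known function with $|q_z|\le1$. Let $\wt q_z$ be the integral of $q_z$ against $\wt p_{\cdot.z}(x,\cdot)$, and define
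\begin{equation}\label{eq:outer}
\wh g_a^{\,h}(x,t)=\sum_z\Big[\wt q_z+\Pb'\big\{\mathsf K_{h,z}(x,O)\big(q_z(A,W)-\wt q_z\big)\big\}\Big].
\end{equation}
The function $q_z$ is frozen at the query point $x$, so the roughness of $\wh\sigma$ causes no bias. Let $\wt g_a=\wh g_a^{\,h_d}+(T\wh I)_a$ on sample 4. Put $\wh\eta_a=\one(\wt g_a>0)$.

\emph{Step 5.} Apply Lemma~\ref{lem:poly} at each $(x,t)$, with $k=d$, $\delta=\delta_d$ and $\wt u=\wt g_a$. Take $U_j^{(i)}$ to be $\wh g_a^{\,h}+(T\wh I)_a$ at $h=2^{-j}h_d$ on fold $i$ of sample 5. Call the result $\wh J_a(x,t)$.

The \emph{corrected estimator}, evaluated on a new sample, is
\[
\wh\Lc^+=\Pn\{\wh\varphi+\wh R(X)\},\qquad \wh R=\sum_a\Big\{\int c_a^{\wh\eta}\,\wh I_a+\int\wh J_a\,dt\Big\}.
\]
Neither the rule nor $\wh R$ requires a model for $\lambda_1$.

\begin{theorem}\label{thm:upper}
Suppose $\alpha\min(s,1)\le1$. There are $c,C>0$ such that, for large $n$, $\|\wh R\|_\infty\le n^{-c}$ and
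\begin{equation}\label{eq:upper}
\sup_{\Pb\in\mathcal P}\E\Big|\int\wh R\,d\mu-\Rc(\wh\sigma,\wh\eta)\Big|\le C(\rho_n+n^{-1/2-c}).
\end{equation}
Consequently, with $B$ as in Theorem~\ref{thm:direct},
\[
\wh\Lc^+-\Lc=(\Pn-\Pb)\wh\varphi+B+O_\Pb(\rho_n)+o_\Pb(n^{-1/2}).
\]
If $\alpha,\beta>0$ and $\wh\lambda_1,\wh m_z$ are consistent in $L_2$, then $\wh\varphi$ may be replaced by $\varphi$.
\end{theorem}

Under \eqref{eq:threshold} we have $\rho_n=o(n^{-1/2})$, even at equality. The corrected estimator is then efficient as soon as $B=o_\Pb(n^{-1/2})$. In an observational study, the rate of Theorem~\ref{thm:minimax} remains optimal whenever $B$ is of no larger order.

The uncorrected estimator loses at most logarithmic factors. It also needs no knowledge of the model constants, and it is valid when the smoothness assumptions fail.

\begin{corollary}\label{cor:adapt}
Let $\lambda_1$ be known and $\zeta\in(0,1)$. There is a lower confidence limit $\underline\Lc$, built from a direct estimator and not depending on $(s,\alpha,\beta,L,c_0,C_0)$, with two properties. It satisfies $\Pb(\underline\Lc\le\Lc)\ge1-\zeta$ for every law obeying Assumptions~\ref{a1}--\ref{a3}. In every model $\mathcal P_\lambda$ it also satisfies
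\[
\sup_{\Pb\in\mathcal P_\lambda}\E|\underline\Lc-\Lc|\lesssim(\log n)^{1+\max(\alpha,\beta)}(n^{-1/2}+\rho_n).
\]
\end{corollary}

For continuous outcomes, this confirms the analogue of the conjecture of Levis et al.\ that a direct estimator is rate-optimal up to logarithms.

\section{Discussion}
We have shown that sharp IV bounds can be estimated efficiently without dichotomizing the outcome. For a continuous outcome we found the exact cost: one term from comparing densities in $d+1$ dimensions, and one from a positive part in $d$ dimensions.

Some questions remain. The exact logarithmic factors are obtained with known smoothness, for purely continuous outcomes, and with ties counted in the margin conditions. Theorem~\ref{thm:direct} needs none of these restrictions, but we have not matched its logarithms. We have also not determined the minimax rate when the instrument probability is so rough that $B$ dominates. By \eqref{eq:upper}, it suffices in that case to estimate the linear functional $\E\theta(X)$ for a given rule, which is the type of problem treated by higher-order influence functions (Robins et al., 2008).

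\section*{References}
{\small\parindent0pt\parskip3pt
Audibert, J.-Y. and Tsybakov, A. B. (2007). Fast learning rates for plug-in classifiers. \emph{Ann. Statist.} 35, 608--633.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Amer. Statist. Assoc.} 92, 1171--1176.

Ben-Michael, E. (2025). Partial identification via conditional linear programs: estimation and policy learning. arXiv preprint.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

Costa, B. N. and Gunsilius, F. F. (2026). Partial identification with entropy regularized optimal transport. arXiv:2609.40156.

Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. \emph{Probab. Theory Related Fields} 177, 1243--1294.

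Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. \emph{J. Econometrics} 225, 231--253.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

Levis, A. W., Bonvini, M., Zeng, Z., Keele, L. and Kennedy, E. H. (2023). Covariate-assisted bounds on causal effects with instrumental variables. arXiv:2301.12106.

Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Ann. Statist.} 44, 713--742.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.

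Semenova, V. (2023). Adaptive estimation of intersection bounds: a classification approach. arXiv preprint.

Semenova, V., Khandamiryan, G. and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Tan, J., Blanchet, J. and Syrgkanis, V. (2026). Partial identification of policy-relevant treatment effects with instrumental variables via optimal transport. arXiv:2604.12263.

Whitehouse, J., Chen, Q., Austern, M. and Syrgkanis, V. (2025). Inference on optimal policy values and other irregular functionals via softmax smoothing. arXiv:2507.11780.
\par}

\appendix
\section{Proofs of Results in Section~\ref{sec:id}}

\subsection{Proof of Proposition~\ref{prop:id}}
Condition on $X$. Put $W(1)=Y(1)$ and $W(0)=1-Y(0)$, so that the effect is $\E W(0)+\E W(1)-1$. Let $r_a$ be the sub-density of $W(a)$ on the event $A(0)=A(1)=a$. Then $0\le r_a\le p_a^\wedge$. Write $u_a=p_a^\wedge-r_a$.

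On the event that $A(z)=a$ for some $z$, the sub-density of $W(a)$ is $p_{a.0}+p_{a.1}-r_a=p_a^\vee+u_a$. In particular $\int p_a^\vee\le1$. The complementary event has probability $\int r_{\bar a}$, which gives
\begin{equation}\label{eq:mass}
\int u_a-\int u_{\bar a}=\kappa_a .
\end{equation}
Hence $\int_{(t,1]}u_a\ge g_a(t)_+$ for every $t$. Integrating in $t$,
\[
\E W(a)\ge\int y\,(p_a^\vee+u_a)\ge\int y\,p_a^\vee+\int(g_a)_+\,dt .
\]

For the converse, $\int p_{\bar a}^\vee\le1$ is equivalent to $\kappa_a\le\int p_a^\wedge$. So we may let $u_a$ be the leftmost part of $p_a^\wedge$ having mass $(\kappa_a)_+$, splitting an atom if needed. Then \eqref{eq:mass} holds and $\int_{(t,1]}u_a=g_a(t)_+$. Put $r_a=p_a^\wedge-u_a$.

Give units with $A(0)=A(1)=a$ the sub-density $r_a$ for $W(a)$, and set their $W(\bar a)=0$. Give compliers the marginals $p_{1.1}-r_1$ and $p_{0.0}-r_0$. Give defiers the marginals $p_{1.0}-r_1$ and $p_{0.1}-r_0$. By \eqref{eq:mass}, the two marginals have equal mass in each group, so they can be coupled. Drawing $Z$ independently reproduces the observed law, with equality throughout. \qed

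\subsection{Proof of Lemma~\ref{lem:dual}}
By Fubini's theorem, for any $w$,
\begin{equation}\label{eq:adjoint}
\sum_a\Big\{\int y\,w_a+\int\eta_a(Tw)_a\,dt\Big\}=\sum_a\int c_a^\eta w_a .
\end{equation}
Taking $w=\Delta_+-\sigma\Delta$ and using $g-g^\sigma=Tw$ gives \eqref{eq:regret}. Its integrands are nonnegative and vanish at $(\sigma^*,\eta^*)$. Taking $w=\sigma\Delta$ and collecting the coefficients of $p_{a.0}$ and $p_{a.1}$ gives $f_0$ and $f_1$. \qed

\section{Proofs of Results in Section~\ref{sec:direct}}

\subsection{Proof of Theorem~\ref{thm:direct}}
(i) Conditioning on $(X,Z)$ gives $\Pb\wh\varphi=\E\theta(X)+B$, where
\[
B=\sum_z\int(\lambda_z/\wh\lambda_z-1)(m_z-\wh m_z)\,d\mu .
\]
Apply the Cauchy--Schwarz inequality.

(ii) Let $r(x)=\sum_a\int\{(\Delta_a)_+-\wh\sigma_a\Delta_a\}$ and $e=\wh\Delta_a-\Delta_a$. The integrand equals $|\Delta_a|$ where the sign is wrong, and is zero elsewhere. A wrong sign implies $|\Delta_a|\le|e|$. So for any $\varepsilon>0$ the integrand is at most
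\[
\varepsilon\one(0<|\Delta_a|\le\varepsilon)+|e|\one(|e|>\varepsilon).
\]
Thus $\int r\,d\mu\le C\sum_a\omega_\alpha(\wh\Delta_a-\Delta_a)$, and the first sum in \eqref{eq:regret} is at most $2r$.

Next let $e'=\wh g_a-g_a^{\wh\sigma}$. Since $|g_a-g_a^{\wh\sigma}|\le r$, a wrong outer sign implies $|g_a|\le r+|e'|$. Therefore
\[
(g_a)_+-\wh\eta_ag_a\le2r+2\varepsilon\one(0<|g_a|\le2\varepsilon)+2|e'|\one(|e'|>\varepsilon).
\]
Integrate and minimize over $\varepsilon$.

(iii) Let $d\Pb_\varepsilon=(1+\varepsilon S)\,d\Pb$ with $S$ bounded and centered. Along this path $p_{a.z}$ changes by at most $C|\varepsilon|p_{a.z}$, and $g_a$ by at most $C|\varepsilon|$. By \eqref{eq:regret}, the regret under $\Pb_\varepsilon$ of the fixed rule $(\sigma^*,\eta^*)$ is at most
\[
C|\varepsilon|\sum_a\Big\{\int p_a^\vee\one(|\Delta_a|\le C|\varepsilon|p_a^\vee)\,d\Pi_1+\Pi_2(|g_a|\le C|\varepsilon|)\Big\}.
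\]
This is $o(\varepsilon)$ when there are no ties. So $\Lc$ has the same pathwise derivative as $\E\theta(X)$ for that fixed rule, whose influence function is $\varphi-\Lc$.

The bounds on wrong signs in (ii), with $L_1$ consistency, show that $\int|\Delta_a||\wh\sigma_a-\sigma_a^*|\,d\Pi_1$ and $\int|g_a||\wh\eta_a-\eta_a^*|\,d\Pi_2$ are $o_\Pb(1)$. With no ties, absolute continuity gives the same for $\int p_a^\vee|\wh\sigma_a-\sigma_a^*|\,d\Pi_1$ and $\int|\wh\eta_a-\eta_a^*|\,d\Pi_2$. All terms in \eqref{eq:score} are bounded, so $\|\wh\varphi-\varphi\|=o_\Pb(1)$. Chebyshev's inequality, conditional on the training sample, completes the proof. \qed

\section{Proofs of Results in Section~\ref{sec:minimax}}
Throughout, $n$ is large, and $c,C$ are positive constants depending only on the model constants.

\subsection{Proof of Lemma~\ref{lem:poly}}
If $|\wt u|>\delta$, set $\mathsf C=0$. Then $u$ and $\wt u$ have the same sign and the error is zero. Otherwise $|u|\le2\delta$, and by scaling we may take $\delta=1$.

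\emph{Increments.} Let $\Lambda=2^{k+s}$. Let $V_j^{(i)}$ be $U_j^{(i)}$ truncated to $[-\Lambda^j,\Lambda^j]$, with $V_0^{(i)}=0$. By \eqref{eq:scales},
\[
|\E V_j^{(i)}-u|\le2^{-js}+\Lambda^{-j}\E(U_j^{(i)})^2\le7\cdot2^{-js}\qquad(j\ge1).
\]
Put $G_j^{(i)}=V_j^{(i)}-V_{j-1}^{(i)}$ and $e_j=\E G_j^{(i)}$. Then $|G_j^{(i)}|\le2\Lambda^j$, $|e_j|\le C2^{-js}$, and $|\sum_je_j-u|\le7\cdot2^{-Ms}$. With $\varrho=2^{s/2}$, it follows that $\sum_j\varrho^j|e_j|\le C_2$ for a constant $C_2=C_2(s)$.

\emph{Smoothing.} Let $\xi$ have a symmetric Schwartz density whose Fourier transform is supported in $[-1,1]$. One example is the normalized square of the inverse transform of an even smooth bump on $[-1/2,1/2]$. By Fourier inversion, this density and all its derivatives are bounded by one. Let $K=M\log\varrho/(2C_2)$ and
\[
F(v)=\E(v+\xi/K)_+-\one(\wt u>0)v .
\]
Then $F$ is 1-Lipschitz on the real line. It is also entire, with Taylor coefficients $|F_m|\le CK^m/m!$ at zero. Moreover
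\begin{equation}\label{eq:smooth}
0\le\E(u+\xi/K)_+-u_+=\E(\xi/K-|u|)_+\le C_l\Psi_{1/M,l}(u).
\end{equation}

\emph{The estimator.} With indices $j_i\ge1$, define
\[
\mathsf C=\sum_{m=0}^MF_m\sum_{j_1+\dots+j_m\le M}G_{j_1}^{(1)}\cdots G_{j_m}^{(m)} .
\]
The inner sum has at most $2^M$ terms, each bounded by $2^m\Lambda^M$. So $|\mathsf C|\le C(2\Lambda)^Me^{2K}\le C_*^M$.

The rows are independent. Hence $\E\mathsf C$ is the degree-$M$ Taylor polynomial of $z\mapsto F(\sum_jz^je_j)$, evaluated at $z=1$. On the circle $|z|=\varrho$, this function is bounded by $Ce^{KC_2}=C\varrho^{M/2}$. Cauchy's estimates give
\[
\Big|\E\mathsf C-F\Big(\sum_je_j\Big)\Big|\le C\varrho^{-M/2},
\]
so $|\E\mathsf C-F(u)|\le Ce^{-cM}$. As $|u|\le2$, this is at most $C_l\Psi_{1/M,l}(u)$. Combine with \eqref{eq:smooth}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\Gamma=C_*^M$, using the larger of the two constants for $k=d,d+1$. Taking $c_1$ small makes $\Gamma$ and $2^M$ smaller than any prescribed positive power of $n$. In particular $\|\wh R\|_\infty\le C\Gamma\delta_{d+1}\le n^{-c}$. The regret is also bounded, so events of probability $O(n^{-2})$ can be ignored.

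\subsubsection{The smoothers}
The matrices $\E\wh\Sigma_{Q,z}$ have eigenvalues of order $h^d$. Put $\varepsilon_h=\{\log n/(nh^d)\}^{1/2}$. By Bernstein's inequality, with probability $1-O(n^{-2})$, every $\wh\Sigma_{Q,z}$ that we use is within $Ch^d\varepsilon_h$ of its mean. Condition on this event. Then $|\mathsf K_{h,z}(x,O)|\le Ch^{-d}\one(X\in Q)$. The kernel built from $\E\wh\Sigma_{Q,z}$ reproduces polynomials. So for $m\in H^s(C)$ and any constant $\wt m$,
\begin{equation}\label{eq:bias}
\Big|\wt m+\E\big[\mathsf K_{h,z}(x,O)\{m(X)-\wt m\}\big]-m(x)\Big|\le C\Big(h^s+\varepsilon_h\sup_Q|m-\wt m|\Big).
\end{equation}

For the inner smoother, take $\wt m=0$ and $m(x')=\int\mathsf k_h(y,y')p_{a.z}(x',y')\,dy'$. This function lies in $H^s(C)$, and $m(x)=p_{a.z}(x,y)+O(h^s)$. For $h=2^{-j}h_{d+1}$ with $0\le j\le M$,
\[
\varepsilon_h\le C2^{Md/2}h_{d+1}^{s+1/2}\le h^s .
\]
The bias is therefore $O(h^s)$. The variance on a fold is $O\{M/(nh^{d+1})\}$. So \eqref{eq:scales} holds in Step 3 when $C_1$ is large. Bernstein's inequality for the $O(n)$ polynomial coefficients gives $\|\wt p_{a.z}-p_{a.z}\|_\infty\le\delta_{d+1}/2$ with probability $1-O(n^{-2})$. Condition on this event too.

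For the outer smoother, take $\wt m=\wt q_z$ and $m(x')=\E\{q_z(A,W)\mid X=x',Z=z\}$, which again lies in $H^s(C)$. Here $\sup_Q|m-\wt m|\le C(\delta_{d+1}+h^{\min(s,1)})$, a negative power of $n$. For $h=2^{-j}h_d$ we have $\varepsilon_h\le C2^{Md/2}h_d^s$. So \eqref{eq:bias} is again $O(h^s)$, and the variance on a fold is $O\{M/(nh^d)\}$. Thus \eqref{eq:scales} holds in Step 5 with
\[
u=\breve g_a(x,t),\qquad \breve g=g^{\wh\sigma}+T\wh I .
\]
By Bernstein's inequality, at each $(x,t)$ we have $|\wt g_a-\breve g_a|\le\delta_d$ with conditional probability at least $1-n^{-2}$.

\subsubsection{Decomposition}
Write $\wh\sigma\Delta+\wh I=\Delta_++b+N$, where $N=\wh I-\E\wh I$ and the expectation is over sample 3. Then $\breve g=g+Tb+TN$. By \eqref{eq:adjoint},
\[
\theta+\wh R-\gamma=\sum_a\Big\{\int y\,(b_a+N_a)+\int\{(\breve g_a)_+-(g_a)_+\}\,dt\Big\}+\sum_a\int\{\wh\eta_a\breve g_a+\wh J_a-(\breve g_a)_+\}\,dt .
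\]
Let $R_1$ and $R_2$ be the $\mu$-integrals of the two sums. Their total is the quantity in \eqref{eq:upper}. We will use the following consequence of dyadic decomposition: if $\Pi(|f|\le u)\le C_0u^\varkappa$ for all $u$, and $l>\varkappa$, then
\begin{equation}\label{eq:psi}
\int\Psi_{\tau,l}(f)\,d\Pi\le C\tau^{1+\varkappa}.
\end{equation}

\subsubsection{Term $R_1$}
Lemma~\ref{lem:poly} and \eqref{eq:psi} give $\int|b_a|\,d\Pi_1\le C\tau_{d+1}^{1+\alpha}$. The same bound follows for $\int|(Tb)_a|\,d\Pi_2$. Also
\[
\big|(\breve g_a)_+-(g_a)_+-\eta_a^*(TN)_a\big|\le|(Tb)_a|+|(TN)_a|\,\one\{|g_a|\le|(TN)_a|\}.
\]
By \eqref{eq:adjoint}, the terms linear in $N$ sum to $\sum_a\int c_a^{\eta^*}N_a\,d\Pi_1$, whose weights are nonrandom.

Because the folds are Poisson, $N$ is independent across the dyadic cubes of side $h_{d+1}$ in $[0,1]^{d+1}$. Moreover $|N_a|\le2\Gamma\delta_{d+1}\one(|\Delta_a|\le2\delta_{d+1})$. The linear term thus has mean zero and variance at most
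\[
C\Gamma^2\delta_{d+1}^2h_{d+1}^{d+1}\delta_{d+1}^\alpha\le C\Gamma^2\delta_{d+1}^\alpha\log n/n .
\]
For small $c_1$, its standard deviation is at most $n^{-1/2-c}$ if $\alpha>0$, and at most $\tau_{d+1}$ if $\alpha=0$.

The same independence, at fixed $(x,t)$, gives
\begin{equation}\label{eq:noise}
\E(TN)_a^2\le C\Gamma^2\delta_{d+1}^2h_{d+1}\le C\Gamma^2h_d^{2s}(h_d/h_{d+1})^d\le v^2,\qquad v=n^{-c}\tau_d .
\end{equation}
So the noise of the inner correction lies below the resolution of the outer one. In particular,
\[
\E\int|(TN)_a|\,\one\{|g_a|\le|(TN)_a|\}\,d\Pi_2\le\int\min(v,v^2/|g_a|)\,d\Pi_2\le Cv^{1+\beta}\log(1/v)\le\tau_d^{1+\beta},
\]
where we used $\beta\le1$. Hence $\E|R_1|\le C(\rho_n+n^{-1/2-c})$.

\subsubsection{Term $R_2$}
Condition on samples 1--4, and write $\tau=\delta_d/M$ and $\Psi=\Psi_{\tau,2}$. By Lemma~\ref{lem:poly}, the conditional mean of the integrand is at most $C\Psi(\breve g_a)$ in absolute value wherever $|\wt g_a-\breve g_a|\le\delta_d$. The remaining set has expected measure at most $n^{-2}$. Since $\Psi$ is 2-Lipschitz and bounded by $\tau$,
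\[
\Psi(\breve g_a)\le2|(Tb)_a|+4\Psi(g_a)+\tau\,\one\{|(TN)_a|>(|g_a|+\tau)/2\}.
\]
By \eqref{eq:noise} and Chebyshev's inequality, the last term has expectation at most $4(v/\tau)^2\Psi(g_a)$. So, by \eqref{eq:psi}, the conditional mean of $R_2$ contributes $O(\rho_n+n^{-2})$.

The values of $\wh J$ are conditionally independent across the $x$-cubes of side $h_d$. The conditional variance of $R_2$ is therefore at most
\[
C\Gamma^2\delta_d^2h_d^d\sum_a\Pi_2(|\wt g_a|\le\delta_d).
\]
Now $\|b_a+N_a\|_\infty\le(\Gamma+1)\delta_{d+1}\le h_{d+1}^{s/2}$. Hence $\E\,\Pi_2(|\wt g_a|\le\delta_d)\le Ch_{d+1}^{s\beta/2}+n^{-2}$. Since $\delta_d^2h_d^d\asymp\log n/n$, the centered part of $R_2$ contributes at most $n^{-1/2-c}$ if $\beta>0$, and at most $\tau_d$ if $\beta=0$. This proves \eqref{eq:upper}.

The expansion follows from Theorem~\ref{thm:direct}(i) and $(\Pn-\Pb)\wh R=O_\Pb(n^{-1/2-c})$. If $\alpha,\beta>0$ there are no ties, and $\wt\Delta-\Delta$ and $\wt g-g^{\wh\sigma}$ are $o_\Pb(1)$ in $L_1$. So Theorem~\ref{thm:direct}(iii) applies. \qed

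\subsection{Proof of Theorem~\ref{thm:minimax}}

\subsubsection{Upper bound}
If $\alpha\min(s,1)\le1$, train on half the data and apply Theorem~\ref{thm:upper} with $\wh\lambda_1=\lambda_1$ and $\wh m_z=0$. Then $B=0$ and $\wh\varphi$ is bounded.

Now let $\alpha\min(s,1)>1$, and suppose $\Delta_a$ takes both signs. By continuity, there is a cylinder of positive volume made of parallel segments that each contain a zero of $\Delta_a$. For small $t$, each segment contains an interval of length $t$ on which $|\Delta_a|\le Ct^{\min(s,1)}$. The margin condition then gives $t\lesssim t^{\alpha\min(s,1)}$, which fails as $t\to0$.

So each $\Delta_a$ has constant sign. Since $\int\Delta_0=-\int\Delta_1$, \eqref{eq:g} gives $\kappa_a=0$ and $g_a\le0$. One of the four rules with constant $\sigma\in\{0,1\}^2$ and $\eta=0$ thus has zero regret. The largest of the four corresponding direct estimators has error $O(n^{-1/2})$.

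\subsubsection{The parametric lower bound}
In all the lower bounds $\mu$ is uniform. Take $p_{a.0}=1/2$, $p_{1.1}=1/2+w$ and $p_{0.1}=1/2-w$, for a constant $w\in[1/8,1/4]$. These laws lie in $\mathcal P_\lambda$, and $\Lc=(w-1)/2$. Le Cam's two-point argument gives the bound $cn^{-1/2}$.

It remains to treat $\alpha\min(s,1)\le1$. We need the inner term only if $\alpha s<d+1$, and the outer term only if $\beta s<d$, since otherwise they are below $n^{-1/2}$.

\subsubsection{Two priors}
\begin{lemma}\label{lem:prior}
For each integer $D\ge1$, there are probability measures $\pi_0,\pi_1$ on $\{1\le|\xi|\le32D\}$ with equal moments up to order $D$ and $\int\xi_+\,d(\pi_1-\pi_0)\ge1/2$.
\end{lemma}
\begin{proof}
Suppose a polynomial $P$ of degree at most $D$ is within $1/2$ of $|\xi|$ on this set. Let $P_1(\xi)=\{P(\xi+1)-P(\xi-1)\}/2$, and let $S$ be the maximum of $|P_1|$ on $|\xi|\le32D-1$. For $2\le|\xi|\le32D-1$, $P_1$ is within $1/2$ of $\mathrm{sign}(\xi)$. On $[-2,2]$, Bernstein's polynomial inequality gives
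\[
|P_1'|\le DS/\sqrt{(32D-1)^2-4}\le S/30 .
\]
Hence $S\le3/2+S/15$, so $S<2$. But then $1\le P_1(2)-P_1(-2)\le4S/30<1$, a contradiction.

By the Hahn--Banach and Riesz theorems, some signed measure of total variation one annihilates these polynomials and integrates $|\xi|$ to more than $1/2$. Take twice its positive and negative parts, and use $\xi_+=(\xi+|\xi|)/2$.
\end{proof}

Fix a dimension $k$ and an exponent $\varkappa\ge0$ with $\varkappa\min(s,1)\le1$ and $\varkappa s<k$. For small constants $c_2$ and then $c_3$, set
\[
D=\lceil2\log_2n\rceil,\qquad\tau=c_3\tau_k,\qquad\delta=32D\tau,\qquad h=(\delta/c_2)^{1/s}.
\]
Let $r\le1/2$ be a multiple of $h$ with $r^k\asymp\tau^\varkappa$. Then $r/h\ge n^c$. Tile $[0,r]^k$ by cubes $Q$ of side $h$ and center $v_Q$, and put $\phi_Q(v)=\phi\{(v-v_Q)/h\}$. The bump $\phi$, supported in $[-1/2,1/2]^k$, and an offset $b_0$ are chosen as follows.
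\begin{itemize}
\item If $s\le1$, $\phi$ is the $s$th power of the distance to the boundary of this cube, and $b_0=0$.
\item If $s>1$, $\phi(v)=(1-4|v|^2)_+^{\lceil s\rceil}$ and $b_0=\tau\int\phi/16$.
\end{itemize}
Define on $[0,1]^k$
\[
u_\xi=u_0+\sum_Q\xi_Q\phi_Q,\qquad u_0(v)=b_0+c_2\sum_{i\le k}(v_i-r)_+^s .
\]
Under prior $j\in\{0,1\}$, the $\xi_Q/\tau$ are iid from $\pi_j$. Always $u_\xi\in H^s(Cc_2)$, and $|u_\xi|\le2\delta$ on $[0,r]^k$. We record three further properties.

\emph{(a) Margin:} $\mathrm{Leb}(|u_\xi|\le w)\le Cw^\varkappa$ for all $w>0$. For $c\tau\le w\le1$, the set lies in $[0,r+(w/c_2)^{1/s}]^k$, whose volume is $O(\tau^\varkappa+w^{k/s})$.

For $w<c\tau$ and $s\le1$, use $|\xi_Q|\ge\tau$. The volume is $O\{r^k(w/\tau)^{1/s}\}$ inside $[0,r]^k$ and $O(w^{1/s})$ outside. Both suffice, because $\varkappa\le1/s$.

For $s>1$ and $w<b_0/2$, only cubes with $\xi_Q<0$ contribute, and there $\phi_Q\in[(b_0-w)/|\xi_Q|,(b_0+w)/|\xi_Q|]\subset(0,1/2]$. This confines $1-4|(v-v_Q)/h|^2$ to an interval of length $O(w/b_0)$ that is bounded away from one. The volume is $O(r^kw/\tau)$, which suffices because $\varkappa\le1$.

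\emph{(b) Separation.} Suppose that, uniformly in $\xi$,
\begin{equation}\label{eq:form}
\Lc(\Pb_\xi)=\text{const}+\sum_Ql_Q\xi_Q+\int_{[0,r]^k}\mathsf w\,(u_\xi)_++o(\tau^{1+\varkappa}),
\end{equation}
where $|l_Q|\le Ch^k$ and $1/4\le\mathsf w\le1$. The linear term has the same mean under both priors. On $Q$ we have $0\le(u_\xi)_+-(\xi_Q)_+\phi_Q\le b_0$. So the prior means of the integral differ by at least $r^k(\tau\int\phi/8-b_0)\ge c\tau^{1+\varkappa}$. The cubes contribute independently, so the standard deviation of the sum and the integral is $O\{\delta r^k(h/r)^{k/2}\}=o(\tau^{1+\varkappa})$.

\emph{(c) Indistinguishability.} Suppose $d\Pb_\xi/d\Pb_0=1+\sum_Q\xi_Q\psi_Q(O)$. Here the $\psi_Q$ are uniformly bounded, have mean zero under $\Pb_0$, and are supported on disjoint events of probability at most $2h^k$. The law of the memberships in these events does not depend on $\xi$. Given the memberships, both mixtures are products over $Q$.

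Let event $Q$ contain $n_Q$ observations, and expand $\prod_i\{1+\xi_Q\psi_Q(O_i)\}$ into orthogonal terms. Those of order at most $D$ cancel between the priors. The squared $L_2$ distance between the two mixed likelihood ratios is thus at most $4\sum_{m>D}\binom{n_Q}m(C\delta^2)^m$. Its expectation is at most
\[
4\sum_{m>D}(Cnh^k\delta^2)^m/m!\le4\cdot4^{-D},
\]
because $nh^k\delta^2/D$ is an arbitrarily small constant when $c_3$ is small. There are at most $n$ cubes, so the total variation distance between the mixtures is at most $n2^{-D}\le1/n$.

If (b) and (c) apply, an estimator with maximal risk below a small multiple of $\tau^{1+\varkappa}$ would yield a test between two mixtures that cannot be distinguished. The minimax risk is then at least $c\tau_k^{1+\varkappa}$. We now give two such families.

\subsubsection{The inner term}
Take $k=d+1$, $\varkappa=\alpha$ and $v=(x,1-y)$. Let
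\[
p_{a.0}=\tfrac12,\qquad p_{1.1}=\tfrac12+u_\xi,\qquad p_{0.1}=\tfrac12-\int u_0\,dy-\sum_Q\xi_Q\phi_Q .
\]
The densities are normalized, belong to $H^s(L)$, and lie in $[1/4,3/4]$. They therefore come from an IV model, by Proposition~\ref{prop:id}, and the outer margin condition holds with exponent one. We have $\Delta_1=u_\xi$, and $\Delta_0\le-c$ because $\int u_0\,dy\ge c$. So the inner margin condition holds by (a).

By \eqref{eq:g}, $\kappa_0=-\kappa_1=\int(u_\xi)_-\,dy$. This is $O(\delta r)$ on $[0,r]^d$ and zero elsewhere. Thus $g_1\le0$ and $\int(g_0)_+\,dt\le2\kappa_0^2$. It follows that
\[
\Lc=-\tfrac12+\int y\,(u_\xi)_+\,d\Pi_1+O(\delta^2r^{d+1}),
\]
which has the form \eqref{eq:form}, as $\delta^2=o(\tau)$. The perturbation moves mass between $A=0$ and $A=1$ at fixed $(X,Z,W)$. So (c) applies with the events $\{(X,1-W)\in Q\}$. This gives the bound $c\tau_{d+1}^{1+\alpha}$.

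\subsubsection{The outer term}
Take $k=d$, $\varkappa=\beta$ and $v=x$, and put $q=\lceil s\rceil+1$. Let $\chi(y)$ be a positive multiple of $(y-1/4)_+^{q-1}$ that lies in $H^s(1/4)$. Let $\psi(y)$ be a positive multiple of $\mathrm{sign}(y-1/2)|y-1/2|^{\min(s,1)}$. Take this multiple so small that $\psi\in H^s(1/8)$, $\psi\le\chi$, and $\|\psi\|_1\le\int\chi$. Define
\[
p_{1.1}=\chi,\qquad p_{1.0}=\chi-\psi,\qquad p_{0.0}=1-\int\chi,\qquad p_{0.1}=p_{0.0}+\psi\,\{1-2u_\xi(x)/\|\psi\|_1\}.
\]
For small $c_2$, the factor in braces lies in $[1/2,3/2]$. These are then normalized densities in $H^s(L)$, with $\int p_a^\vee\le1$ and $p_0^\wedge\ge1/2$. Since $|\Delta_a|\ge|\psi|/2$, the inner margin condition holds with exponent $1/\min(s,1)\ge\alpha$.

By \eqref{eq:g}, $\kappa_0=-\kappa_1=u_\xi$. As $p_0^\wedge\ge1/2$, $g_0$ satisfies the margin condition with exponent one. For $t\le1/2$,
\[
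g_1=-u_\xi-c'(t-1/4)_+^q
\]
for a constant $c'>0$, and $g_1$ is nonincreasing in $t$.

To check its margin condition, fix $w>0$. The set $\{|u_\xi|\le2w\}$ has measure $O(w^\beta)$ by (a). Where $u_\xi>2w$ we have $|g_1|>w$. Where $u_\xi<-2w$ we have $|u_\xi|\le2\delta$, and the set $\{t:|g_1|\le w\}$ has length at most
\[
Cw|u_\xi|^{1/q-1}\le Cw^\beta|u_\xi|^{1/q-\beta}.
\]
By (a), $\int|u_\xi|^{1/q-\beta}\,dx\le C$. So these laws belong to $\mathcal P_\lambda$.

In \eqref{eq:gamma}, the terms $\int y\,p_a^\vee$ are affine in $u_\xi$. Outside $[0,r]^d$, nothing depends on $\xi$. Inside,
\[
\int(g_0)_+\,dt=O(\delta^2),\qquad\int(g_1)_+\,dt=\tfrac14(u_\xi)_-+O(\delta^{1+1/q}).
\]
Both error terms are $o(\tau)$, and $u_-=u_+-u$. So \eqref{eq:form} holds with $\mathsf w=1/4$. Because $\int\psi=0$ and $p_{0.1}\ge1/2$, (c) applies with the events $\{X\in Q\}$. This gives the bound $c\tau_d^{1+\beta}$ and completes the proof. \qed

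\subsection{Proof of Corollary~\ref{cor:adapt}}
Use three independent samples, each of size of order $n$. On the first, run Steps 1, 2 and 4 with $\wh I=0$, for every polynomial degree up to $\log n$ and every pair of dyadic bandwidths in $[1/n,1]$. Add the four constant rules. (Covariates that do not lie in the unit cube can first be mapped into it.) On the second sample, choose the rule with the largest average of $\wh\varphi$, using $\wh\lambda_1=\lambda_1$ and $\wh m_z=0$. On the third, of size $n'$, compute $\wh\Lc$ for that rule and set
\[
\underline\Lc=\wh\Lc-(1+3/\epsilon)\sqrt{2\log(1/\zeta)/n'} .
\]
Since $|\wh\varphi|\le1+3/\epsilon$ and $\Pb\wh\varphi\le\Lc$, coverage follows from Hoeffding's inequality.

If $\alpha\min(s,1)>1$, a constant rule has zero regret. Otherwise, consider the rule with degree $\lceil s\rceil-1$ and bandwidths $(h_{d+1},h_d)$. By Theorem~\ref{thm:direct}(ii) and the smoother bounds above, its expected regret is $O(\delta_{d+1}^{1+\alpha}+\delta_d^{1+\beta}+n^{-1})$. Selecting among $O(\log^3n)$ rules adds $O\{(\log\log n/n)^{1/2}\}$, again by Hoeffding's inequality. Finally, $\delta_k\asymp\tau_k\log n$. \qed

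\end{document}
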